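\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Var}{\mathop{\mathrm{Var}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}

\title{Sweeping processes with regulated inputs\\ without prox-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sweeping processes in $\R^n$ with arbitrary compact constraints and regulated inputs, which may have unbounded variation and jumps of any size. The catching-up algorithm has bounded variation and uniformly convergent subsequences for all such inputs if and only if the normal cones contain no lines and no motion is possible with a constant input. This gives existence of solutions in every planar Lipschitz domain and in every semialgebraic Lipschitz domain. In $\R^3$ we construct a Lipschitz domain and an input, H\"older continuous of every order less than one, for which no solution exists. For semialgebraic Lipschitz domains, uniqueness holds if and only if the domain is prox-regular.
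\end{abstract}

\section*{Introduction}

A sweeping process in the sense of Moreau \cite{Mor} is the motion of a point $\xi(t)$ which has to stay in a moving closed set $C(t)$ and moves only when the boundary pushes it. As in \cite{KMR}, we write $C(t)=u(t)-Z(w(t))$, where $u$ is a translation and $w$ is a shape parameter. Formally, the problem reads
\begin{equation}\label{i1}
x(t)+\xi(t)=u(t),\qquad x(t)\in Z(w(t)),\qquad \dot\xi(t)\in N_{Z(w(t))}(x(t)),
\end{equation}
where $N$ is the outward normal cone. For a fixed set $Z$, the map $u\mapsto\xi$ is the play operator of hysteresis theory \cite{KP}, and \eqref{i1} is the Skorokhod problem of probability theory \cite{Tan}.

If the motion of the set is Lipschitz continuous, then in finite dimension the geometry hardly matters for existence. Benabdellah \cite{Ben} and Colombo and Goncharov \cite{CG} treat general non-convex closed sets, with Clarke's normal cone. If the motion has unbounded variation, the bound on the variation of $\xi$ has to come from the geometry. For convex sets an interior point is enough, see \cite{KP,Tan,MM} for continuous inputs and \cite{KL} for regulated inputs.

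In the non-convex case the standard assumptions are an exterior ball condition, that is, prox-regularity, together with an interior cone condition. They appear in the work of Lions and Sznitman \cite{LS}, Saisho \cite{Sai}, and Colombo and Monteiro Marques \cite{CMM}. Krej\v c\'\i, Monteiro and Recupero \cite{KMR} prove well-posedness under these assumptions for regulated inputs with moderate jumps. The recent papers \cite{RS,GKV} also work with prox-regular sets. Further existence results for the Skorokhod problem in non-smooth domains are due to Frankowska \cite{Fra} and Costantini \cite{Cos}. Daniilidis and Drusvyatskiy \cite{DD} study sets which are tame jointly in time and space, which excludes oscillating inputs.

Prox-regularity already fails for an L-shaped room. It is therefore natural to ask which constraints admit a sweeping process for all regulated inputs, and what each of the two standard assumptions is needed for. We give the following answers.
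\begin{itemize}
\item For arbitrary compact constraints, the catching-up algorithm has bounded variation and uniformly convergent subsequences for all regulated inputs if and only if two conditions hold (Theorem~\ref{main}). The normal cones must contain no lines, which for a fixed set means that the boundary is Lipschitz. Moreover, there must be no \emph{ghost curve}, that is, no non-constant solution with constant input.
\item The first condition implies the second in the plane, for boundaries with Lipschitz constant less than one, and for semialgebraic sets, or more generally sets definable in an o-minimal structure (Corollary~\ref{classes}). In the definable case the variation of the output is bounded linearly by the oscillation of the input. For definable sets we also characterize compactness of the algorithm without any cone condition (Theorem~\ref{cusps}).
\item In $\R^3$, with Lipschitz constant equal to one, a solution may fail to exist. The input can have any prescribed modulus of continuity weaker than the Lipschitz one (Theorem~\ref{nonex}).
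\item In a semialgebraic Lipschitz domain, solutions are unique if and only if the domain is prox-regular (Theorem~\ref{uniq}). For semialgebraic sets the geometric assumptions of \cite{KMR} are thus necessary as well as sufficient (Corollary~\ref{converse}).
\end{itemize}
To our knowledge, no necessary and sufficient condition of this kind was known. Unlike \cite{KMR}, we work in finite dimension. The absence of ghost curves is shown to be necessary for the compactness of the algorithm; we do not claim that it is necessary for existence alone.

Ghost curves are a failure of the chain rule for Clarke's subdifferential. The relevance of this rule for unilateral evolution was noticed by Valadier \cite{Val}, and for tame functions it follows from the projection formula of \cite{BDLS}. Our Lemma~\ref{tube} is a quantitative form of this fact, in the spirit of Yomdin's estimates of near-critical values \cite{Yom}.

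Section~\ref{s1} introduces the two geometric conditions, and Section~\ref{s2} states the problem. The estimates for the discrete scheme are derived in Section~\ref{s3} and applied to regulated inputs in Section~\ref{s4}. Section~\ref{s5} contains the results on non-existence and on uniqueness. The facts on definable sets that we need are listed in Appendix~\ref{app}.

\section{Normal cones and ghost curves}\label{s1}

Let $A$ be a compact subset of a Banach space. Throughout the paper we assume that
\begin{equation}\label{H}
Z(w)\subset\R^n\ \text{ is non-empty and compact},\qquad d_H(Z(w),Z(w'))\le\varpi(|w-w'|)
\end{equation}
for $w,w'\in A$, where $d_H$ is the Hausdorff distance and $\varpi$ is nondecreasing with $\varpi(0+)=0$. If $A$ is a single point, we speak of a \emph{fixed set} $Z$ and omit $w$. We denote by $\Proj_Z(y)$ the set of points of $Z$ nearest to $y$, and by $B_\delta(x)$ the closed ball.

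A unit vector $\nu$ is a \emph{proximal normal} to $Z(w)$ at $x\in Z(w)$ if $\dist(x+t\nu,Z(w))=t$ for some $t>0$. Let $\PP$ be the set of all such triples $(w,x,\nu)$. Its closure $\bar\PP$ is compact. We put
\[
K(w,x)=\mathrm{conv}\{\nu;\ (w,x,\nu)\in\bar\PP\}
\]
and let $N(w,x)$ be the closed convex cone generated by $K(w,x)$, with $N(w,x)=\{0\}$ if $K(w,x)$ is empty. By Carath\'eodory's theorem $K$ has compact graph, so it is upper semicontinuous. For a fixed set, $N(x)$ is Clarke's normal cone \cite{Cla}. For a general family, $N(w,x)$ also takes into account the normals of neighboring sets.

\begin{definition}
The family $Z(w)$ is \emph{pointed} if $0\notin K(w,x)$ for all $w\in A$ and $x\in Z(w)$. Equivalently, no cone $N(w,x)$ contains a line.
\end{definition}

For a pointed family we have $N=\{0\}\cup(0,\infty)K$, and by compactness all vectors in all sets $K(w,x)$ have norm at least some $c_0>0$. By a theorem of Rockafellar \cite{Roc}, a fixed set is pointed if and only if it has \emph{Lipschitz boundary}. This means that near each boundary point it is, in suitable orthonormal coordinates, the epigraph of a Lipschitz function $\varphi$. The cone $N$ at $(s,\varphi(s))$ is then generated by the vectors $(p,-1)$ with $p\in\partial\varphi(s)$, where $\partial\varphi(s)$ is the convex hull of the limits of gradients of $\varphi$ at $s$, see \cite{Cla}.

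\begin{definition}
A \emph{ghost curve} is a non-constant Lipschitz curve $y:[0,1]\to Z(w)$, with $w\in A$ fixed, such that $-\dot y(t)\in N(w,y(t))$ for a.\,e.\ $t$.
\end{definition}

Recall from \cite{PRT} that $Z$ is \emph{$r$-prox-regular} if all its proximal normals $\nu$ at all points $x$ satisfy
\begin{equation}\label{prox}
\scal{\nu,x-z}+\frac{|\nu|}{2r}|x-z|^2\ge0\qquad\forall z\in Z.
\end{equation}
We do not require $Z$ to be connected. Suppose that all sets $Z(w)$ are $r$-prox-regular. Then \eqref{prox} passes to $\bar\PP$, so $N(w,x)$ is the usual proximal normal cone and all its elements satisfy \eqref{prox}. The condition of \emph{uniformly non-empty interior} in \cite{KMR} requires that for some $\rho<r/5$ and each $x\in Z(w)$ there is $\bar x$ with
\[
B_{3\rho}(\bar x)\subset Z(w),\qquad |x-\bar x|^2+\rho^2<2r\rho .
\]
The choice $z=\bar x+\rho\nu$ in \eqref{prox} gives $\scal{\nu,x-\bar x}>0$ for all unit normals at $x$, so that the family is pointed. Conversely, a fixed prox-regular set with Lipschitz boundary has uniformly non-empty interior by \cite[Lemma~1.6]{KMR}.

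\begin{lemma}\label{noghost}
There is no ghost curve in any of the following cases:
\begin{itemize}
\item[\rm(a)] all sets $Z(w)$ are $r$-prox-regular for some $r>0$;
\item[\rm(b)] $Z\subset\R^2$ is a fixed set with Lipschitz boundary;
\item[\rm(c)] $Z\subset\R^n$ is a fixed set which near each boundary point is the epigraph of a function with Lipschitz constant $L<1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y$ be a ghost curve. In case (a) we use \eqref{prox} with $x=y(t)$, $\nu=-\dot y(t)$, $z=y(t-h)$, divide by $h$, and let $h\searrow0$. This gives $\dot y(t)=0$ a.\,e., which is impossible.

In cases (b) and (c), the curve is constant as long as it is in the interior, so it lies on $\partial Z$. On some subinterval it is non-constant and has the form $y=(s,\varphi(s))$, where
\[
\dot s=-\lambda p,\qquad (\varphi\circ s)^{\textstyle\cdot}=\lambda,\qquad \lambda\ge0,\quad p\in\partial\varphi(s)\quad\text{a.\,e.}
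\]
In case (c) we get $\lambda\le L|\dot s|\le L^2\lambda$, hence $\lambda=0$, a contradiction.

In case (b), if $s(t_1)=s(t_2)$, then $\lambda=0$ a.\,e.\ between $t_1$ and $t_2$, so $s$ is constant there. Hence the real function $s$ is monotone, say nondecreasing. Then $\varphi$ is nondecreasing on the range $J$ of $s$, and $\partial\varphi\subset[0,\infty)$ in the interior of $J$. It follows that $\dot s\le0$ a.\,e., so $s$ is constant, again a contradiction.
\end{proof}

\section{Statement of the problem}\label{s2}

A function on $[0,T]$ is \emph{regulated} if it has one-sided limits at every point. We write $G_R(0,T;E)$ for the right continuous regulated functions with values in $E$. Each of them is a uniform limit of right continuous step functions with values in its range and with the same initial value. For a right continuous function $\xi$ of bounded variation, $\dd\xi$ is its differential measure and $|\!\dd\xi|$ is the variation measure.

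\begin{problem}\label{PB}
Given $u\in G_R(0,T;\R^n)$, $w\in G_R(0,T;A)$, and $x_0\in Z(w(0))$, find a right continuous function $\xi$ of bounded variation such that $x=u-\xi$ satisfies $x(0)=x_0$ and
\begin{align}
&x(t)\in\Proj_{Z(w(t))}\big(x(t-)+u(t)-u(t-)\big)&&\text{for all }t\in(0,T],\label{jump}\\
&\frac{\dd\xi}{|\!\dd\xi|}(t)\in N(w(t),x(t))&&\text{for }|\!\dd\xi|\text{-a.\,e.\ }t.\label{incl}
\end{align}
\end{problem}

Condition \eqref{jump} contains the constraint $x(t)\in Z(w(t))$. It also shows that solutions are continuous if $u$ and $w$ are. For prox-regular sets, integration of \eqref{prox} turns \eqref{incl} into the variational inequality studied in \cite{KMR}. In that case two solutions with the same continuous data satisfy
\[
\dd|\xi_1-\xi_2|^2\le\frac1r|\xi_1-\xi_2|^2\big(|\!\dd\xi_1|+|\!\dd\xi_2|\big),
\]
so they coincide by Gronwall's lemma, cf.\ \cite[Lemma~4.1]{KMR}.

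\begin{lemma}\label{closed}
Let the family be pointed, and let $\xi^k$ be solutions of Problem~\ref{PB} with inputs $u^k,w^k$. If the variations of $\xi^k$ are bounded and $(u^k,w^k,\xi^k)\to(u,w,\xi)$ uniformly, then $\xi$ is a solution with inputs $u,w$.
\end{lemma}

\begin{proof}
The limit $\xi$ is right continuous and has bounded variation. Condition \eqref{jump} passes to the limit by \eqref{H}, and it implies \eqref{incl} at the jumps of $\xi$. Since the discontinuities of $(w,x)$ are countable, it remains to consider points $t\in(0,T)$ at which $(w,x)$ is continuous and the density in \eqref{incl} is the limit of the quotients $\dd\xi(I)/|\!\dd\xi|(I)$ over intervals $I$ centered at $t$.

Let $e$ be a vector such that $\scal{e,\cdot}>0$ on $K(w(t),x(t))$. By upper semicontinuity, the same holds on $K(w^k(s),x^k(s))$ for $s$ near $t$ and $k$ large. Hence $\scal{e,\xi^k}$, and therefore $\scal{e,\xi}$, is nondecreasing near $t$. The density at $t$ thus has a non-negative scalar product with $e$. By pointedness such vectors $e$ are dense in the dual cone of $N(w(t),x(t))$, and \eqref{incl} follows.
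\end{proof}

\section{Discrete sweeping processes}\label{s3}

A \emph{discrete trajectory} is a finite sequence $(u_j,w_j,x_j)$, $j=0,\dots,m$, with $x_0\in Z(w_0)$ and
\begin{equation}\label{catch}
x_j\in\Proj_{Z(w_j)}(x_{j-1}+u_j-u_{j-1}),\qquad j=1,\dots,m.
\end{equation}
This is Moreau's catching-up algorithm with an arbitrary choice of nearest points. We put $\xi_j=u_j-x_j$ and define the \emph{amplitude} and the \emph{length} of the trajectory as
\[
\delta=\max_j\big(|u_j-u_0|+|w_j-w_0|\big),\qquad \ell=\sum_{j=1}^m|\xi_j-\xi_{j-1}|.
\]
Each non-zero increment $\xi_j-\xi_{j-1}$ is a positive multiple of a proximal normal at $x_j$, and
\begin{equation}\label{step}
|\xi_j-\xi_{j-1}|\le|u_j-u_{j-1}|+d_H(Z(w_j),Z(w_{j-1})).
\end{equation}
If $u,w$ are right continuous step functions with successive values $u_j,w_j$, then the step function with values $\xi_j$ solves Problem~\ref{PB}. We call it a \emph{catching-up output}.

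It is convenient to parametrize a discrete trajectory by length. Let $\ell_j$ be the length up to the index $j$. For $s\in(\ell_{j-1},\ell_j]$ put
\[
(w(s),x(s),\nu(s))=\Big(w_j,\,x_j,\,\frac{\xi_j-\xi_{j-1}}{|\xi_j-\xi_{j-1}|}\Big)\in\PP .
\]
By \eqref{step},
\begin{equation}\label{arc}
\Big|x(s)-x_0+\int_0^s\nu\Big|\le3\delta+2\varpi(\delta)\qquad\text{for }s\in(0,\ell].
\end{equation}

\subsection{Estimates of the total variation}

\begin{proposition}\label{small}
Let the family be pointed and have no ghost curve. Then for every $\ve>0$ there is $\delta>0$ such that all discrete trajectories of amplitude at most $\delta$ have length at most $\ve$.
\end{proposition}

\begin{proof}
Otherwise there are trajectories of length greater than $\ve$ whose amplitudes tend to zero. Along a subsequence, their initial values converge to some $(w,x_0)$, and $\nu^k\to\nu$ weakly* in $L^\infty(0,\ve;\R^n)$. By \eqref{arc}, $x^k(s)$ converges uniformly to $y(s)=x_0-\int_0^s\nu\in Z(w)$. Since $K$ is upper semicontinuous with convex compact values, the convergence theorem for differential inclusions \cite[Section~1.4]{AC} gives $\nu(s)\in K(w,y(s))$ a.\,e. Pointedness yields $\dot y\ne0$ a.\,e., so $y$ is a ghost curve up to a change of the time scale.
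\end{proof}

For tame families pointedness suffices, and the estimate is linear. Fix an o-minimal structure over the real field, for example the semialgebraic sets, and assume that
\begin{equation}\label{D}
\begin{gathered}
A\subset\R^d,\qquad \{(w,x);\ w\in A,\ x\in Z(w)\}\ \text{ is definable},\\
d_H(Z(w),Z(w'))\le\Lambda|w-w'|\quad\text{for }w,w'\in A.
\end{gathered}
\end{equation}
Then $\PP$ is definable. The next lemma says that inside a thin tube the normals are almost orthogonal to the axis, except over a bounded number of short intervals.

\begin{lemma}\label{tube}
Under \eqref{D} there is a constant $M$ with the following property. Let $w_0\in A$, $a,e\in\R^n$, $|e|=1$, and $\ve,c>0$. Let $S$ be the set of all $s\in\R$ for which there exists $(w,x,\nu)\in\PP$ with
\[
|w-w_0|\le\ve,\qquad x=a+se+q,\quad q\perp e,\quad|q|\le\ve,\qquad|\scal{\nu,e}|\ge c.
\]
Then $S$ is a union of at most $M$ intervals, each of length at most $M\ve/c$.
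\end{lemma}

\begin{proof}
We apply (A1) of Appendix~\ref{app}, with $(w_0,a,e,\ve,c)$ as parameters. The number of components of $S$ is bounded independently of the parameters. We can select $(w(s),q(s),\nu(s))$ for $s\in S$ so that, after removing a bounded number of points, all coordinates are $C^1$ and monotone on each remaining interval. Consequently
\begin{equation}\label{tv}
\int_S\big(|w'|+|q'|\big)\dd s\le M'\ve
\end{equation}
with $M'$ independent of the parameters.

Fix a point $s$ of one of these intervals and $t>0$ such that $\dist(x(s)+t\nu(s),Z(w(s)))=t$. The point $x(s+h)$ is at distance at most $\Lambda|w(s+h)-w(s)|$ from $Z(w(s))$. Hence
\[
t-h\scal{\nu(s),x'(s)}+o(h)=|x(s)+t\nu(s)-x(s+h)|\ge t-\Lambda|h||w'(s)|+o(h).
\]
Both signs of $h$ are allowed, so $|\scal{\nu,x'}|\le\Lambda|w'|$. Since $x'=e+q'$, we obtain $c\le\Lambda|w'|+|q'|$, and \eqref{tv} completes the proof.
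\end{proof}

\begin{proposition}\label{linear}
Let the family be pointed and satisfy \eqref{D}. Then there are $C,\delta_0>0$ such that every discrete trajectory of amplitude $\delta\le\delta_0$ has length at most $C\delta$.
\end{proposition}

\begin{proof}
Otherwise there are trajectories with amplitudes $\delta_k\in(0,1/k]$ and lengths greater than $k\delta_k$. We consider them on the interval $(0,l_k]$ of the length parameter, where $l_k=\sqrt k\,\delta_k$. Then $l_k\to0$, and the right-hand side of \eqref{arc} is $o(l_k)$, since we can take $\varpi(\delta)=\Lambda\delta$.

Along a subsequence, $(w^k(s),x^k(s))$ converges uniformly to a single point. By pointedness there is a unit vector $e_0$ such that $\scal{e_0,\nu^k(s)}\ge c_0/2=:c_1$ for large $k$. We may also assume that the functions
\[
\eta^k(s)=\frac1{l_k}\int_0^{l_ks}\nu^k,\qquad s\in[0,1],
\]
converge uniformly to a Lipschitz function $\eta$. Choose $s_0\in(0,1)$ at which $\eta$ has a derivative $v$. Then $|v|\ge c_1$, and we put $e=v/|v|$.

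Given $\theta>0$, choose $h>0$ such that $|\eta(s_0+\sigma)-\eta(s_0)-\sigma v|\le\theta h$ for $0\le\sigma\le h$. Fix a large $k$, put $r=l_kh$, and shift the length parameter by $l_ks_0$. For a suitable point $a$ and all $s\in[0,r]$ we then have
\[
\Big|\int_0^s\nu^k-sv\Big|\le2\theta r,\qquad |x^k(s)-a+sv|\le3\theta r,\qquad|w^k(s)-w_0^k|\le3\theta r.
\]
Apply Lemma~\ref{tube} with $\ve=3\theta r$ and $c=c_1/2$. If $\scal{\nu^k(s),e}\ge c_1/2$, then $-s|v|$ lies within distance $\ve$ of $S$. The set of these $s$ therefore has measure at most $C_1\theta r$, where $C_1$ depends only on $M$ and $c_1$. It follows that
\[
(c_1-2\theta)r\le\int_0^r\scal{\nu^k,e}\le\frac{c_1}2\,r+C_1\theta r,
\]
which is false for small $\theta$.
\end{proof}

\subsection{Approximation by discrete trajectories}

A discrete trajectory can always be continued in the following two ways.
\begin{itemize}
\item A \emph{hop} to any pair $(w',x')$ with $x'\in Z(w')$. We change $w$ to $w'$ and add $x'-x$ to $u$. This leaves $\xi$ unchanged.
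\item A \emph{push} by $\alpha\nu$, where $\alpha>0$ and $\nu$ is a proximal normal at the current point. We add $\alpha\nu$ to $u$ in sufficiently many equal steps. This leaves $w$ and $x$ unchanged and adds $\alpha\nu$ to $\xi$.
\end{itemize}

\begin{lemma}\label{real}
Let $w,x,\xi$ be continuous, with $x(t)\in Z(w(t))$. Suppose that $\dd\xi=\nu\dd\mu$, where $\mu$ is a finite measure without atoms and $\nu(t)\in K(w(t),x(t))$ for $\mu$-a.\,e.\ $t$. Then there are step inputs converging uniformly to $(x+\xi,w)$, with the same initial values, and catching-up outputs which start from $\xi(0)$, converge uniformly to $\xi$, and have variation $\mu([0,T])$.

If the family is pointed, this applies to every solution of Problem~\ref{PB} with continuous inputs.
\end{lemma}

\begin{proof}
Take a division of $[0,T]$ of mesh $h$, and let $I$ be one of its closed intervals. The set of all $\nu'$ with $(w(t),x(t),\nu')\in\bar\PP$ for some $t\in I$ is compact. Hence the increment of $\xi$ over $I$ is a finite sum
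\[
\sum_i\alpha_i\nu_i,\qquad \alpha_i>0,\quad\sum_i\alpha_i=\mu(I),\quad(w(t_i),x(t_i),\nu_i)\in\bar\PP,\quad t_i\in I.
\]
Replace each of these triples by a triple $(w_i',x_i',\nu_i')\in\PP$ at distance at most $h$. At successive times in $I$, hop to $(w_i',x_i')$ and push by $\alpha_i\nu_i'$. At the end of $I$, hop to the current value of $(w,x)$.

The resulting output has variation $\mu([0,T])$ and differs from $\xi$ by at most $h\mu([0,T])+2\max_I\mu(I)$. The discrete values of $(w,x)$ converge uniformly as $h\to0$, and hence so do the discrete inputs.

For the last assertion, let $\theta(t)$ be the smallest positive number such that the density in \eqref{incl} belongs to $\theta(t)K(w(t),x(t))$. This is a Borel function with values in $[1,1/c_0]$, and we take $\mu=\theta|\!\dd\xi|$.
\end{proof}

\section{Regulated inputs}\label{s4}

We can now prove the main result. Note that the jumps of the inputs are not restricted.

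\begin{theorem}\label{main}
Under assumption \eqref{H}, the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] The family $Z(w)$ is pointed and has no ghost curve.
\item[\rm(ii)] For every $\ve>0$ there is $\delta>0$ such that all discrete trajectories of amplitude at most $\delta$ have length at most $\ve$.
\item[\rm(iii)] Whenever right continuous step functions $(u^k,w^k)$ converge uniformly to regulated inputs $(u,w)$, any associated catching-up outputs $\xi^k$ have uniformly bounded variation and a uniformly convergent subsequence.
\end{itemize}
If they hold, then every limit in {\rm(iii)} solves Problem~\ref{PB}, and this problem has a solution for all $u\in G_R(0,T;\R^n)$, $w\in G_R(0,T;A)$, and $x_0\in Z(w(0))$. For continuous inputs, every solution is such a limit.
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is Proposition~\ref{small}.

Assume (ii). Given $\ve>0$ and the corresponding $\delta$, choose a division $0=t_0<\dots<t_m=T$ such that
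\[
|u(t)-u(t_{i-1})|+|w(t)-w(t_{i-1})|\le\delta/2\qquad\text{for }t\in[t_{i-1},t_i).
\]
For large $k$, the variation of $\xi^k$ on each interval $[t_{i-1},t_i)$ is at most $\ve$. The jumps at the points $t_i$ are bounded by \eqref{step}, so the total variations are bounded. Now use such divisions for $\ve=1,\frac12,\frac13,\dots$, and select a subsequence of the bounded functions $\xi^k=u^k-x^k$ which converges at all division points. This subsequence is uniformly Cauchy, and (iii) is proved.

Assume (iii). Suppose that $0\in K(w,x)$ for some $(w,x)$. Apply Lemma~\ref{real} to the constant functions $w$, $x$, $\xi=0$, with $\nu=0$ and with $\mu$ equal to $k$ times the Lebesgue measure. We obtain step inputs within $1/k$ of a constant whose outputs have variation $kT$. This contradicts (iii), so the family is pointed.

Suppose next that $y$ is a ghost curve in $Z(w)$. We may assume that $y(0)\ne y(1)$. The function $\xi_k(t)=-y(\min\{kt,1\})$ is a solution with the constant inputs $(0,w)$. By Lemma~\ref{real} there is a catching-up output within $1/k$ of $\xi_k$ whose inputs are within $1/k$ of $(0,w)$. These outputs converge pointwise to a function which is not right continuous at $0$. No subsequence can converge uniformly, and (i) follows.

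The remaining assertions follow from Lemmas~\ref{closed} and~\ref{real}. For existence we use step approximations with the prescribed initial values.
\end{proof}

\begin{corollary}\label{classes}
The statements of Theorem~\ref{main} hold, and Problem~\ref{PB} is solvable for all data, if the family is pointed and either satisfies \eqref{D} or falls under one of the cases of Lemma~\ref{noghost}. Under \eqref{D}, every limit of catching-up outputs satisfies
\begin{equation}\label{lin}
\Var_{[s,t]}\xi\le C\sup_{\tau\in[s,t]}\big(|u(\tau)-u(s)|+|w(\tau)-w(s)|\big)
\end{equation}
whenever the supremum is less than $\delta_0$. In particular, \eqref{lin} holds for every solution with continuous inputs.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{main} with Lemma~\ref{noghost} and Proposition~\ref{linear}, and use the lower semicontinuity of the variation.
\end{proof}

For example, this covers non-convex polyhedra with Lipschitz boundary, $C^1$ domains, and all planar Lipschitz domains. By \eqref{lin}, solutions in the definable case inherit the H\"older exponent of the inputs.

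If the normal cones contain lines, as at a cusp, then the variation of the outputs cannot be bounded. They may still be relatively compact. For a fixed set $Z$, let $H_\delta(x)$ be the closed convex cone generated by the proximal normals at all points of $Z\cap B_\delta(x)$, and put $H(x)=\bigcap_{\delta>0}H_\delta(x)$.

\begin{theorem}\label{cusps}
For a fixed compact definable set $Z$, the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] Every $C^1$ curve $y:[0,1]\to Z$ with $-\dot y(t)\in H(y(t))$ for all $t$ is constant.
\item[\rm(ii)] Whenever right continuous step functions $u^k$ converge uniformly, any associated catching-up outputs have a uniformly convergent subsequence.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i). We first construct closed definable sets $Z=Z_n\supset\dots\supset Z_{-1}=\emptyset$ with $\dim Z_j\le j$, such that $S_j=Z_j\setminus Z_{j-1}$ is empty or a $j$-dimensional $C^1$ manifold, and
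\begin{equation}\label{strat}
H(x)\cap T_xS_j=\{0\}\qquad\text{for }x\in S_j.
\end{equation}
Given $Z_j$, let $R$ be the set of points near which it is a $j$-dimensional $C^1$ manifold. The set $R'=\{x\in R;\ H(x)\cap T_xR\ne\{0\}\}$ is definable. If it had interior points in $R$, then by (A1) and (A2) there would be a continuous unit vector field $v(x)\in H(x)\cap T_xR$ on an open part of $R$. An integral curve of $-v$ would contradict (i). Hence $\dim R'<j$, and we let $Z_{j-1}$ be the closure of $R'\cup(Z_j\setminus R)$.

We claim that the diameter of the set of points $x_i$ of a discrete trajectory tends to zero with its amplitude. If not, there are trajectories with amplitudes tending to zero whose point sets converge, in the Hausdorff distance, to a set $\Gamma$ of diameter $\ve>0$. Let $j$ be minimal with $\Gamma\subset Z_j$, and choose $x\in\Gamma\cap S_j$.

For $\rho<\ve/3$, follow each trajectory from a point tending to $x$, forward or backward, until it first leaves $B_\rho(x)$. The steps tend to zero, so the increment of $\xi$ over this piece belongs to $H_{2\rho}(x)$ for large $k$. In the limit we obtain $x_\rho\in\Gamma$ with $|x_\rho-x|=\rho$ and $x_\rho-x\in\pm H_{2\rho}(x)$. For small $\rho$ we have $x_\rho\in S_j$. Letting $\rho\to0$, we find a unit vector in $H(x)\cap T_xS_j$, contrary to \eqref{strat}. This proves the claim. Statement (ii) now follows as in Theorem~\ref{main}, with oscillations in place of variations.

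Conversely, let $y$ violate (i). We may assume that $y(0)\ne y(1)$ and $|\dot y|\le1$. For $h=1/k$, the vector $y(ih)-y((i+1)h)$ belongs to $H_{2h}(y(ih))$. It is thus within $h^2$ of a finite sum $\sum_l\alpha_l\nu_l$, where $\alpha_l>0$ and the $\nu_l$ are proximal normals at points of $B_{2h}(y(ih))$. We realize this sum by hops and pushes in $Q$ identical rounds, with $Q$ so large that $\sum_l\alpha_l\le Qh$. Then $x$ follows $y$ and $\xi$ follows $-y$, both up to $O(h)$, so the input is $O(h)$. Placing all steps in the time interval $[0,h]$, we contradict (ii) as in the proof of Theorem~\ref{main}.
\end{proof}

Each limit in Theorem~\ref{cusps} satisfies \eqref{jump}. Moreover, for every $\delta>0$, the increment $\xi(t)-\xi(s)$ belongs to the closed convex cone generated by the normals within distance $\delta$ of $x([s,t])$. This is a variant of the extended Skorokhod problem of \cite{Ram}.

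Condition (i) holds for every compact definable planar set which is the closure of its interior, whatever cusps it has. Indeed, apart from finitely many points, the boundary is a $C^1$ curve with the set on one side, and $H(x)$ is the outward normal ray. The condition fails for a circle in the plane, where $H(x)=\R^2$.

\section{More regular inputs}\label{s5}

In this section the set $Z$ is fixed. We first show that neither the dimension in Lemma~\ref{noghost}(b) nor the bound $L<1$ in Lemma~\ref{noghost}(c) can be improved, even for mere existence. The boundary will carry a sequence of ever finer ratchets which accumulate on a ghost line.

\begin{theorem}\label{nonex}
Let $\omega:(0,1]\to(0,\infty)$ be nondecreasing, with $\omega(h)/h\to\infty$ as $h\to0$. There exist a compact set $Z\subset\R^3$ with Lipschitz boundary and a continuous input $u:[0,1]\to\R^3$ such that:
\begin{itemize}
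\item near the origin, $Z$ is the epigraph of a function with Lipschitz constant $1$;
\item $|u(t)-u(s)|\le C\omega(|t-s|)$ for all $s\ne t$;
\item Problem~\ref{PB} with $x_0=0$ has no solution on any interval $[0,\tau]$, $\tau>0$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: the set.} For $k\ge1$ put $d_k=100^{-k}$, $\mu_k=d_k^2$, and $m_k=1-2\mu_k$. Choose $\ve_k\in(0,\mu_k]$ such that $1/\ve_k$ is an integer and
\begin{equation}\label{eps}
\omega(h)\ge2^kh\qquad\text{for }0<h\le2^{-k}\ve_k.
\end{equation}
Let $p_k\le0$ be the continuous $\ve_k$-periodic function which vanishes on $\ve_k\mathbb{Z}$ and is such that, in each period, $m_ks+p_k(s)$ first descends with slope $-(1-\mu_k)$ and then ascends with slope $1-\mu_k$. Then $p_k\ge-\mu_k\ve_k$.

Let $\lambda$ be smooth and positive on $(0,\infty)$, with $\lambda=1$ on $[\frac12,2]$ and $\lambda(100b)=10^4\lambda(b)$. We extend it evenly, with $\lambda(0)=0$. Thus $\lambda(b)\ge cb^2$, $|\lambda'(b)|\le C|b|$, and $\lambda=\mu_k$ on $[d_k/2,2d_k]$. Let $\chi$ be smooth and supported in $(\frac12,2)$, with $0\le\chi\le1$ and $\chi=1$ on $[\frac34,\frac54]$. Define
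\[
\varphi(x_1,x_2)=(1-2\lambda(x_2))\,x_1+\sum_{k\ge1}\chi(x_2/d_k)\,p_k(x_1).
\]
Almost everywhere near the origin we have
\begin{equation}\label{grad}
|\partial_1\varphi|\le1-\lambda(x_2),\qquad|\partial_2\varphi|\le C|x_2|\big(|x_1|+|x_2|\big).
\end{equation}
Since $\lambda(x_2)\ge cx_2^2$, it follows that $|\nabla\varphi|\le1$ on a small disc $|(x_1,x_2)|\le\rho$. Let $Z$ be the set of points over this disc with $\varphi(x_1,x_2)\le x_3\le2\rho$.

We call the region $\frac34d_k<x_2<\frac54d_k$ the \emph{$k$-th track}. There the lower boundary of $Z$ is the sawtooth $x_3=m_kx_1+p_k(x_1)$, which does not depend on $x_2$.

\emph{Step 2: the input.} Put $u(0)=0$. We divide the interval $[2^{-k},2^{-k+1}]$, called stage $k$, into three equal parts. In the first part $u$ moves by $(0,d_k-d_{k+1},0)$, and in the second part by $(0,0,-2d_k)$. In the third part it performs $1/\ve_k$ cycles at constant speed. Each cycle consists of the four straight moves
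\begin{equation}\label{cycle}
\ve_k(0,0,1),\qquad2\ve_k(1,0,m_k),\qquad-\ve_k(0,0,1),\qquad-2\ve_k(1,0,1+2\mu_k).
\end{equation}
The net displacement of all cycles of stage $k$ is $(0,0,-8\mu_k)$. The displacements of the stages are summable, so $u$ is well defined and continuous, and $|u|\le d_k/20$ on $[0,2^{-k}]$.

The input is the sum of a Lipschitz function and of functions which are supported in the single stages, bounded by $C\ve_k$, and Lipschitz with constant $C2^k$. By \eqref{eps} we have $\min\{\ve_k,2^kh\}\le\omega(h)$ for all $h$. This gives the modulus of continuity.

\emph{Step 3: every solution enters the tracks.} Let $\xi$ be a solution on $[0,\tau]$. It is continuous, $\xi(0)=0$, and $\Var_{[0,t]}\xi\to0$ as $t\to0$. By \eqref{grad}, the unit normals near the origin satisfy $|\nu_2|\le C|x_2|$. Taking suprema over $[0,2^{-k+1}]$, we get for large $k$
\[
\sup|\xi_2|\le\tfrac1{10}\sup|x_2|\le\tfrac1{10}\big(d_k+\sup|\xi_2|\big).
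\]
Hence $|\xi_2|\le d_k/9$, and $x$ lies in the $k$-th track during the second and third part of stage $k$.

At the end of the first part, the height $x_3-\varphi(x_1,x_2)$ is less than $2d_k$. Indeed, $x$ has moved in parallel with $u$ since its last contact with the boundary, and the range of $u$ so far has diameter at most $1.1\,d_k$. If $x$ were an interior point at the end of the second part, it would have been one throughout this part, with initial height greater than $2d_k$. So $x$ is on the boundary when the cycles start. In particular, $\eta:=x_3-m_kx_1\le0$ at that time.

\emph{Step 4: every solution climbs.} In the track, the boundary consists of flat faces and of edges parallel to the $x_2$-axis. We use the fact that a continuous real function $f$ of bounded variation satisfies $|\!\dd f|(\{f=c\})=0$. On the set of times when $x$ is in an open face with outward unit normal $\nu$, this gives $\scal{\nu,\dd x}=0$, hence $|\!\dd\xi|=\scal{\nu,\dot u}\dd t$. On the set of times when $x$ is on an edge, it gives $\dd x_1=\dd x_3=0$. Moreover, $\xi_2$ is constant in the track.

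Thus $x$ is absolutely continuous during the cycles, and at almost every time one of the following holds:
\begin{itemize}
\item $x$ is in the interior and $\dot x=\dot u$;
\item $x$ is in a face, $\scal{\nu,\dot u}\ge0$, and $\dot x$ is the tangential part of $\dot u$;
\item $x$ is on an edge, $\dot u\in N(x)$, and $\dot x=0$.
\end{itemize}

Consider a cycle which starts with $\eta\le0$. During the upward move only the first case is possible. After it we have $\eta\ge\ve_k-\mu_k\ve_k>0$, so the second move takes place in the interior. The third move ends above the sawtooth at the same relative position where the cycle began, and it meets no boundary before. The first three moves therefore increase $x_1$ by $2\ve_k$ and preserve $\eta$.

During the fourth move we have $\dot\eta\le0$ a.\,e., and $\dot\eta<0$ whenever $\dot x_1\neq0$. In the interior this holds because $1+2\mu_k>m_k$. On an ascending face the point slides to the left, along a slope $1-\mu_k>m_k$. On a descending face it slides to the right, because $(1+2\mu_k)(1-\mu_k)>1$. Hence $\eta<0$ as soon as $x_1$ has changed. But all points of $Z$ in the track with $x_1\in\ve_k\mathbb{Z}$ have $\eta\ge0$. So $x_1$ cannot reach a new multiple of $\ve_k$, and it decreases by less than $\ve_k$.

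Each cycle thus increases $x_1$ by more than $\ve_k$ and ends with $\eta\le0$. For every large $k$, the cycles of stage $k$ increase $x_1$ by more than $1$. This contradicts the continuity of $x$ at $t=0$.
\end{proof}

Taking the product with a cube gives the same result in every dimension $n\ge3$. The choice $\omega(h)=h\log(e/h)$ gives an input which is H\"older continuous of every order less than one.

We finally turn to uniqueness.

\begin{theorem}\label{uniq}
For a compact semialgebraic set $Z$ with Lipschitz boundary, the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $Z$ is $r$-prox-regular for some $r>0$.
\item[\rm(ii)] Problem~\ref{PB} has a unique solution for every continuous input and every $x_0\in Z$.
\item[\rm(iii)] Problem~\ref{PB} has at most one solution for every Lipschitz input and every $x_0\in Z$.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) follows from Corollary~\ref{classes} and Section~\ref{s2}, and (ii)$\Rightarrow$(iii) is trivial. Assume that (i) fails.

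Cover $\partial Z$ by finitely many graphs of semialgebraic Lipschitz functions $\varphi$ over open balls $D$, each extending to a slightly larger ball. If all functions $\varphi+C|\cdot|^2$ were convex for some $C$, then \eqref{prox} would hold for $z$ close to $x$, uniformly in $x$. It would then hold for all $z$ with a smaller $r$. So we can fix a chart in which $\varphi+C|\cdot|^2$ is not convex for any $C$. By (A2), $\varphi$ is of class $C^3$ on an open dense semialgebraic set $D_0\subset D$.

\emph{Case 1: the Hessian of $\varphi$ is bounded below on $D_0$.} By (A3), outside a set of codimension two, $D\setminus D_0$ is locally a $C^1$ hypersurface up to which $\nabla\varphi$ extends continuously from each side. Suppose that the normal derivative never jumps downward across this hypersurface. Then $\varphi+C|\cdot|^2$ is convex along almost every line, hence convex, which we have excluded.

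So at some point $x_0\in\partial Z$ two $C^1$ faces meet along a re-entrant edge. Let $\nu_1\ne\nu_2$ be their outward unit normals at $x_0$, and put $v=\nu_1+\nu_2$ and $u(t)=tv$. We have $\scal{v,\nu_i}>0$. The tangential part of $v$ on either face is a continuous vector field, and at $x_0$ it points from the edge into that face. By Peano's theorem there is an integral curve from $x_0$ in each face. These are two different solutions on a short time interval. They extend to $[0,T]$ if we keep $u$ constant afterwards.

\emph{Case 2: the Hessian of $\varphi$ is not bounded below on $D_0$.} Near a point $p$ of the graph over $D_0$, with outward unit normal $\nu$, we write
\begin{equation}\label{chart}
Z=\{p+y+h\nu;\ y\perp\nu,\ h\le f(y)\},\qquad f(0)=0,\quad\nabla f(0)=0.
\end{equation}
Let $\lambda$ be the largest eigenvalue of $S=D^2f(0)$. It is not bounded above as $p$ varies. By (A4), there are a semialgebraic arc $p(s)$ and exponents $a,b>0$ such that, for small $s>0$,
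\[
\lambda(s)\ge s^{-a},\qquad|p(s)-p(0+)|\le s^a,
\]
and \eqref{chart} holds within distance $s^b$ of $p(s)$, with the second and third derivatives of $f$ bounded by $s^{-b}$.

The quotients of the eigenvalues of $S(s)$ by $\lambda(s)$ have limits in $[-\infty,1]$. Let $E(s)$ be spanned by the eigenvectors for which this limit is $1$, and let $F(s)$ be spanned by the other ones. Then $E(s)$, $F(s)$, $\nu(s)$ converge as $s\to0$. For some $\kappa\in(0,1)$ and all small $s$,
\[
S\ge(1-\kappa/8)\lambda\ \text{ on }E,\qquad S\le(1-\kappa)\lambda\ \text{ on }F.
\]
Fix $B\ge\max\{2b,a\}$ so large that $2^{-\kappa(B-1)/4}\le1/4$, and put $s_m=2^{-m}$. We consider only $m\ge m_0$, with $m_0$ large. Call a vector $\delta$ \emph{$m$-admissible} if its components in $E(s_m)$, $F(s_m)$, $\R\nu(s_m)$ satisfy
\[
\tfrac12s_{m+1}^B\le|\delta_E|\le2s_{m+1}^B,\qquad|\delta_F|,\,|\delta_\nu|\le|\delta_E|.
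\]

We describe stage $m$, writing $p,\nu,\lambda$ for the values at $s_m$. Let $\delta$ be $m$-admissible. Two solutions start at the interior points $p-3|\delta|\nu$ and $p-3|\delta|\nu+\delta$, and the input moves with velocity $\nu$. The first solution reaches $p$ at time $3|\delta|$ and stays there. The second one reaches the boundary by time $5|\delta|$, with $y=\delta_E+\delta_F$, and then slides according to
\[
\dot y=\frac{\nabla f(y)}{1+|\nabla f(y)|^2}=Sy+R(y),\qquad|R(y)|\le|y|\quad\text{for }|y|\le2s_m^B.
\]
As long as $q=|y_F|/|y_E|\le1$, we have
\[
\frac\lambda2\le\frac{\dd}{\dd t}\log|y_E|\le2\lambda,\qquad\dot q\le-\frac{\kappa\lambda}2\,q+2.
\]
In particular, $q\le1$ persists. We stop when $|y_E|=s_m^B$. The sliding time then lies between $(B-1)\log2/(2\lambda)$ and $2(B+1)\log2/\lambda$. Since $\lambda\le s_m^{-b}$, it exceeds $3|\delta|$, so the first solution is at $p$. Moreover,
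\[
q\le2^{-\kappa(B-1)/4}+\frac4{\kappa\lambda}\le\frac12.
\]
The difference of the two solutions is now $y+f(y)\nu$, with $f(y)=o(|y|)$. Since $E,F,\nu$ converge, this difference is $(m-1)$-admissible.

We then translate both points to the starting positions of stage $m-1$. In the coordinates of the chart $\varphi$, we move them up, then horizontally, and then down. This can be done within $Z$, with $\xi$ constant, along a path of length at most $Cs_m^a$. The total length of the input in stage $m$ is thus at most $Cs_m^a$, which is summable in $m$.

For each $M>m_0$, start at stage $M$ with an $M$-admissible vector and run through all stages down to $m_0$. Parametrize the input by arc length, and extend everything by constants to an interval independent of $M$. The inputs and the functions $x$ are then Lipschitz with constant $1$. Both initial points tend to $p(0+)$ as $M\to\infty$, and the final points are at distance at least $s_{m_0}^B$. The Arzel\`a--Ascoli theorem and Lemma~\ref{closed} give two different solutions with the same Lipschitz input and the same initial point. After a linear change of time, this contradicts (iii).
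\end{proof}

\begin{corollary}\label{converse}
For a compact semialgebraic set $Z\subset\R^n$, the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $Z$ is prox-regular and has uniformly non-empty interior.
\item[\rm(ii)] For every continuous input and every $x_0\in Z$, the catching-up outputs of any sequence of uniform step approximations have bounded variations and converge uniformly to a limit which does not depend on the approximations.
\end{itemize}
\end{corollary}

\begin{proof}
If (i) holds, then (ii) follows from Theorem~\ref{main} and uniqueness. Assume (ii). The proof of Theorem~\ref{main} used only constant limit inputs to derive pointedness, so $Z$ has Lipschitz boundary. By Lemma~\ref{real}, every solution with a continuous input is a limit of catching-up outputs. Solutions are therefore unique, and $Z$ is prox-regular by Theorem~\ref{uniq}. It has uniformly non-empty interior by the remarks following \eqref{prox}.
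\end{proof}

\appendix
\section{Appendix}\label{app}

We list the properties of definable sets used above. Proofs of (A1), (A2), and (A4) can be found in \cite{vdD,DM,BCR}. Sets described by first-order formulas involving definable sets are definable.

\begin{itemize}
\item[(A1)] A definable set-valued map with non-empty values has a definable selection. In a definable family of subsets of $\R$, the number of connected components is bounded. In a definable family of real functions on such subsets, the domains split into a bounded number of points and of open intervals on which the functions are $C^1$ and monotone.

\item[(A2)] Let $k$ be finite. Outside a definable subset of smaller dimension, a definable set is a $C^k$ manifold and a given definable map on it is of class $C^k$. A definable subset of a manifold has smaller dimension if it has empty interior. For a non-empty definable set $S$ we have $\dim(\bar S\setminus S)<\dim S$.

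\item[(A3)] Let $g$ be a bounded continuous definable map on one side of a definable $C^1$ hypersurface $\Sigma$. Then $g$ extends continuously to $\Sigma$ outside a subset of smaller dimension. Indeed, by (A2) the frontier of the graph of $g$ has dimension at most $\dim\Sigma$. Outside a subset of $\Sigma$ of smaller dimension, the set of cluster values of $g$ is therefore finite. It is also connected, so it is a single point.

\item[(A4)] If a semialgebraic function on a bounded set is not bounded above, then it tends to $+\infty$ along a semialgebraic arc. A semialgebraic real function on $(0,s_0)$ either vanishes near $0$ or is asymptotic to $cs^\alpha$ as $s\to0$, with $c\ne0$ and $\alpha$ rational. In particular, bounded semialgebraic maps of one variable have one-sided limits.
\end{itemize}

\end{document}
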